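\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pf}{P$_{\textup V}$}

\begin{document}
\title{A short derivation of the fifth Painlev\'e equation for
generalized Charlier polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Filipuk and Van Assche which
expresses the recurrence coefficients of generalized Charlier polynomials
through the fifth Painlev\'e equation \pf. A structure relation and its
derivative with respect to the parameter of the weight force two quadratic
polynomials to coincide, and comparing their coefficients gives \pf\ as a
first order system. The argument takes place at one fixed degree and covers
the lattice $\N$, the shifted lattice and the bi-lattice together. We also
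write out the second order second degree equation of Filipuk and Van Assche
and reduce it to \pf\ by hand.
\end{abstract}

\section{Introduction}

This paper concerns the recurrence coefficients of the polynomials
orthogonal for the weight $a^k/((\beta)_k k!)$, regarded as functions of
$a$. Filipuk and Van Assche \cite{FVA} showed that they are governed by the
fifth Painlev\'e equation. Our aim is a proof which starts from the weight
and in which every calculation is displayed.

The rest of the introduction fixes the notation, states the theorem and
describes the known proofs. In Section~2 we derive two first order
differential equations for the recurrence coefficients and identify them
with \pf. We then treat the general solution of the scalar equation
considered in \cite{FVA}. Section~3 lists the steps of the earlier proofs
that are no longer needed.

\subsection{Generalized Charlier polynomials on three lattices}

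For $a>0$ and real $\beta$ put
\[
 \nu=\beta-1,\qquad \theta(x)=x(x+\nu),\qquad
 w(x)=\frac{a^x}{\Gamma(x+1)\Gamma(x+\beta)} .
\]
Following Smet and Van Assche \cite{SVA}, we consider on polynomials the
functional
\begin{equation}\label{L}
 L[f]=c_1\sum_{k=0}^\infty f(k)w(k)+c_2\sum_{k=0}^\infty f(k-\nu)w(k-\nu).
\end{equation}
The constants $c_1,c_2\ge0$ are independent of $a$ and not both zero. We
assume $\beta>0$ if $c_1>0$ and $\beta<2$ if $c_2>0$, so that $L$ is
positive definite. The choice $c_2=0$ gives the lattice
$\N=\{0,1,2,\ldots\}$, the choice $c_1=0$ gives the shifted lattice
$\N+1-\beta$, and otherwise we have their union, the bi-lattice.

The monic orthogonal polynomials for $L$ satisfy
\begin{equation}\label{rec}
 xP_n=P_{n+1}+b_nP_n+a_n^2P_{n-1},\qquad P_{-1}=0,\quad P_0=1,
\end{equation}
with $a_0^2=0$ and $a_n^2>0$ for $n\ge1$. Running (\ref{rec}) downwards
shows that $P_n$ and $P_{n+1}$ are coprime. Apart from a factor $a^{-\nu}$
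in the second sum, the sums in (\ref{L}) are entire power series in $a$.
Since the Hankel determinants of $L$ are positive, $a_n^2$, $b_n$ and the
coefficients of $P_n$ are analytic for $a>0$.

Throughout, a dot stands for $a\,d/da$. We need two properties of $L$:
\begin{equation}\label{rules}
 L[\theta(x)f(x)]=a\,L[f(x+1)],\qquad
 a\frac{d}{da}L[f]=L[\dot f+xf].
\end{equation}
The first holds because $\theta(x)w(x)=a\,w(x-1)$ and both lattices begin
at a zero of $\theta$. The second holds because $\dot w=xw$.

\subsection{The fifth Painlev\'e equation and the theorem of Filipuk and Van Assche}

We use \pf\ in the standard form
\begin{equation}\label{P5}
 y''=\Big(\frac1{2y}+\frac1{y-1}\Big)(y')^2-\frac{y'}{t}
 +\frac{(y-1)^2}{t^2}\Big(Ay+\frac By\Big)+\frac{Cy}{t}+\frac{Dy(y+1)}{y-1},
\end{equation}
where $'=d/dt$. Solutions of differential equations are taken to be
meromorphic on a connected domain, so we may divide by any function that is
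not identically zero. For (\ref{P5}) it is understood that
$y\not\equiv0,1$.

The starting point of \cite{FVA} is the discrete system of \cite{SVA},
\begin{equation}\label{discrete}
\begin{gathered}
 a_n^2(b_n+b_{n-1}-n+\beta)=an,\\
 (a_{n+1}^2-a)(a_n^2-a)=a(b_n-n)(b_n-n+\nu).
\end{gathered}
\end{equation}
Combined with the Toda equations, it gives two differential equations for
$b=b_n$ and $v=a_n^2-a$. With the abbreviation
\begin{equation}\label{s}
 s=2(b-n)+\nu,
\end{equation}
which we keep throughout, they read
\begin{equation}\label{FVAsys}
 \dot v=(s+n+1)v+as,\qquad \dot b=\frac{a(s^2-\nu^2)}{4v}-v .
\end{equation}
Filipuk and Van Assche differentiate the second equation, substitute the
first, and remove the remaining unknown by a resultant. This defines an
equation $G=0$ of second order and second degree for $b$, which they do not
print. Their main theorem is the following.

\begin{theorem}[{\cite[Th.~2.1]{FVA}}]\label{thm:FVA}
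Let $a=k_1t$ with $k_1\ne0$. The substitution
\begin{equation}\label{transf}
 b=\frac{1+n+(\beta-3n-2)y+(1+2n-\beta)y^2+ty'}{2y(y-1)}
\end{equation}
reduces the equation $G=0$ for the recurrence coefficient $b_n$ to \pf\ with
\begin{equation}\label{par}
 A=\frac{(\beta-1)^2}{2},\qquad B=-\frac{(n+1)^2}{2},\qquad C=2k_1,\qquad D=0.
\end{equation}
\end{theorem}

This is a statement both about the recurrence coefficients and about the
equation $G=0$. We prove the former as Theorem~\ref{thm:coef} and the
latter as Theorem~\ref{thm:G}. The system (\ref{discrete}) is not used, and
(\ref{FVAsys}) serves only to define $G$.

\subsection{Relation to other proofs}

Clarkson \cite{C13} writes the Hankel determinants as Wronskians of modified
Bessel functions and appeals to the theory of special function solutions of
the third Painlev\'e equation. Van Assche \cite[\S4.5]{VA19} (see also
\cite{VA18}) and Clarkson \cite[\S6.2]{C23} keep (\ref{discrete}) and the
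Toda equations, but aim at $a_n^2$ instead of $b_n$. This is the closest
earlier work, and from it we take the idea that the solution of \pf\ is a
fractional linear function of an off-diagonal recurrence coefficient.
Fern\'andez-Irisarri and Ma\~nas \cite{FM} obtain (\ref{discrete}) and
differential equations for $a_n^2$ from compatibility conditions between
semi-infinite matrices, among them the compatibility of the structure
relation with the Toda flow. The recent account \cite{H} of the case
$\beta=1$ recalls the connection with \pf\ without deriving it again.

The identities in Section~\ref{sec:id} are known, and appear in matrix form
in \cite{FM}. Arguments by coprimality and degree belong to Laguerre's
method, for which see Magnus \cite{M}, and the passage from two coupled
Riccati equations to a Painlev\'e equation is familiar from, e.g.,
\cite{CI}. Our contribution is the determinant argument of
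Section~\ref{sec:sys}, which replaces both the discrete system and the Toda
system, together with the treatment of $G$ in Section~\ref{sec:G}.

\section{Main results}

We fix $n\in\N$. In Sections~\ref{sec:id} and~\ref{sec:sys} we write
\[
 b=b_n,\qquad u=a_{n+1}^2-a,\qquad \ell=x+\nu+b-n .
\]
By (\ref{s}) we have $\ell-s/2=x+\nu/2$, so that
\begin{equation}\label{ell}
 \theta=\ell^2-s\ell+\tfrac14(s^2-\nu^2),\qquad x-b=\ell-s-n .
\end{equation}

\subsection{Identities for the orthogonal polynomials}\label{sec:id}

The polynomial $R(x)=\theta(x)P_n(x-1)$ is monic of degree $n+2$. By
(\ref{rules}), $L[RP_k]=aL[P_n(x)P_k(x+1)]$, which is $0$ for $k<n$ and
$aL[P_n^2]$ for $k=n$. Hence $R-P_{n+2}-aP_n$ is a constant multiple of
$P_{n+1}$, and (\ref{rec}) gives $R=(x+c)P_{n+1}-uP_n$ with $c$ independent
of $x$. If $P_n=x^n+px^{n-1}+\cdots$, then
$P_{n+1}=x^{n+1}+(p-b)x^n+\cdots$, and the coefficients of $x^{n+1}$ give
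$\nu+p-n=c+p-b$. Thus $x+c=\ell$, and we have the structure relation
\begin{equation}\label{struct}
 \theta(x)P_n(x-1)=\ell P_{n+1}(x)-uP_n(x).
\end{equation}

Next, for $j<k$, differentiating $L[x^jP_k]=0$ and using (\ref{rec}) gives
\[
 0=L[x^j(\dot P_k+xP_k)]=L[x^j(\dot P_k+a_k^2P_{k-1})].
\]
The polynomial $\dot P_k+a_k^2P_{k-1}$ has degree less than $k$, so it is
zero. For $k=n+1$ and $k=n$ this says
\begin{equation}\label{flow}
 \dot P_{n+1}=-(u+a)P_n,\qquad \dot P_n=P_{n+1}-(\ell-s-n)P_n ,
\end{equation}
where the second formula uses (\ref{rec}) and (\ref{ell}).

\subsection{The differential system}\label{sec:sys}

The point of the proof is that $\theta$ does not depend on $a$, so the
derivative of (\ref{struct}) is again divisible by $\theta$. By
(\ref{flow}) and $\dot\ell=\dot b$, the relation (\ref{struct}) and its
derivative are
\begin{equation}\label{matrix}
 \begin{pmatrix}\ell&u\\ \dot b-u\;&\;a\ell+\dot u+(s+n)u\end{pmatrix}
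 \begin{pmatrix}P_{n+1}(x)\\-P_n(x)\end{pmatrix}
 =\theta(x)\begin{pmatrix}P_n(x-1)\\ \dot P_n(x-1)\end{pmatrix}.
\end{equation}
Let $W$ be the determinant of this matrix. By Cramer's rule $\theta$ divides
$WP_{n+1}$ and $WP_n$. Since $P_{n+1}$ and $P_n$ are coprime, $\theta$
divides $W$. But $W$ is quadratic in $x$ with leading coefficient $a$, so
$W=a\theta$, that is,
\[
 a\ell^2+\big(\dot u+(s+n)u\big)\ell+u(u-\dot b)
 =a\ell^2-as\ell+\tfrac a4(s^2-\nu^2).
\]
Comparing the coefficients of the powers of $\ell$, we find
\begin{equation}\label{sys}
 \dot u+(s+n)u+as=0,\qquad u(u-\dot b)=\tfrac a4(s^2-\nu^2).
\end{equation}

Moreover $u\not\equiv0$. Otherwise (\ref{sys}) gives $s\equiv0$, hence
$\dot b\equiv0$, and by (\ref{matrix}) the quadratic $\theta$ divides both
$\ell P_{n+1}$ and $\ell P_n$. It would then divide the linear polynomial
$\ell$.

\subsection{Relation to the fifth Painlev\'e equation}\label{sec:P5}

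Now let $b$ and $u\not\equiv0$ be arbitrary functions of $a$. Put $m=n+1$
and define $y$ by $u=a/(y-1)$. Since $\dot u/u=1-\dot y/(y-1)$ and
$\dot s=2\dot b$, the equations (\ref{sys}), divided by $u$, become
\begin{align}
 \dot y&=(y-1)(sy+m),\label{ydot}\\
 \dot s+\tfrac12(y-1)s^2&=\tfrac12(y-1)\nu^2+\frac{2a}{y-1}.\label{sdot}
\end{align}
Equation (\ref{ydot}) rules out $y\equiv0$. For $a=k_1t$ we have
$\dot y=ty'$, so by (\ref{s}) it can be written as
\[
 2y(y-1)b=ty'+(y-1)\big((2n-\nu)y-m\big).
\]
This is exactly the substitution (\ref{transf}).

Differentiating (\ref{ydot}) and using $2sy(sy+m)=(sy+m)^2+s^2y^2-m^2$, we
get
\begin{align*}
 \ddot y&=\frac{\dot y^2}{y-1}+(y-1)^2s(sy+m)+y(y-1)\dot s\\
 &=\Big(\frac1{2y}+\frac1{y-1}\Big)\dot y^2-\frac{m^2(y-1)^2}{2y}
   +y(y-1)\Big[\dot s+\tfrac12(y-1)s^2\Big].
\end{align*}
The square bracket is the left side of (\ref{sdot}). So, when (\ref{ydot})
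holds, equation (\ref{sdot}) is equivalent to
\[
 \ddot y=\Big(\frac1{2y}+\frac1{y-1}\Big)\dot y^2
 +(y-1)^2\Big(\frac{\nu^2y}{2}-\frac{m^2}{2y}\Big)+2ay .
\]
As $\ddot y=t^2y''+ty'$, this is (\ref{P5}) with the parameters (\ref{par}),
multiplied by $t^2$. We have shown:
\begin{equation}\label{equiv}
 \parbox{0.8\textwidth}{\itshape The functions $b$ and $u=a/(y-1)$ satisfy
 \textup{(\ref{sys})} if and only if $y$ solves \pf\ with the parameters
 \textup{(\ref{par})} and $b$ is given by \textup{(\ref{transf})}.}
\end{equation}
Together with Section~\ref{sec:sys}, this proves the theorem for the
recurrence coefficients.

\begin{theorem}\label{thm:coef}
Let $n\in\N$ and $a=k_1t$ with $k_1\neq0$. On the lattice $\N$, the shifted
lattice and the bi-lattice, the function
\[
 y=\frac{a_{n+1}^2}{a_{n+1}^2-a}
\]
solves \pf\ with the parameters \textup{(\ref{par})}, and $b_n$ is given by
\textup{(\ref{transf})}.
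\end{theorem}

\begin{remark}
The cases $n=0$ and $\beta=1$ need no separate treatment. For $\beta=1$ the
polynomial $\theta$ has a double zero, which does not affect the
divisibility argument.
\end{remark}

\subsection{The second order second degree equation}\label{sec:G}

It remains to consider the equation $G=0$ itself. Let $\beta$ be any
constant, let $b$ and $v$ be arbitrary functions of $a$, and put
$u=v+\dot b$ and
\begin{gather*}
 E=\dot u+(s+n)u+as,\qquad F=\dot v-(s+n+1)v-as,\\
 \Phi=uv-\tfrac a4(s^2-\nu^2),\qquad \Delta=\dot b^2+a(s^2-\nu^2).
\end{gather*}
Then (\ref{sys}) is $\Phi=E=0$, while (\ref{FVAsys}) is $\Phi=F=0$ with
$v\not\equiv0$. From $u-v=\dot b=\dot s/2$ we obtain the identities
\begin{align}
 \dot\Phi-\Phi&=vE+uF,\label{I1}\\
 2(E-F)&=2\ddot b-\dot b+4as+(2s+2n+1)(u+v),\label{I2}\\
 4\Phi&=(u+v)^2-\Delta.\label{I3}
\end{align}
(Both sides of (\ref{I1}) equal $\dot uv+u\dot v-uv-as\dot b$.)

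By (\ref{I1}), differentiating the second equation of (\ref{FVAsys}) and
substituting the first gives $E=F$. By (\ref{I2}) this equation is linear in
$u+v=2v+\dot b$, and its resultant with $(u+v)^2=\Delta$ is
\begin{equation}\label{G}
 G=(2\ddot b-\dot b+4as)^2-(2s+2n+1)^2\Delta .
\end{equation}
This is the resultant of \cite{FVA}, up to a factor free of derivatives
which depends on how denominators are cleared.

\begin{theorem}\label{thm:G}
Let $n\in\N$ and $a=k_1t$ with $k_1\ne0$. If $y$ solves \pf\ with the
parameters \textup{(\ref{par})}, then the function \textup{(\ref{transf})}
solves $G=0$. Conversely, every solution of $G=0$ with $\Delta\not\equiv0$
is obtained in this way.
\end{theorem}

\begin{proof}
Given $y$, define $b$ by (\ref{transf}) and take $u=a/(y-1)$, $v=u-\dot b$.
By (\ref{equiv}) we have $\Phi=E=0$, and then $F=0$ by (\ref{I1}). Now
(\ref{I2}) and (\ref{I3}) give $G=0$.

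Conversely, suppose $G=0$ and $\Delta\not\equiv0$. Then
$2s+2n+1\not\equiv0$, since otherwise $b$ is constant and
$G=4a^2(2n+1)^2$. So we can choose $v$ to make the right side of (\ref{I2})
vanish, and then $E=F$. The equation $G=0$ becomes $(u+v)^2=\Delta$, that
is, $\Phi=0$. By (\ref{I1}) we get $(u+v)E=0$, and therefore $E=0$. Finally
$u\not\equiv0$, because $u\equiv0$ would make $s$, $\dot b$, $v$ and
$\Delta$ vanish in turn. Hence (\ref{equiv}) applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:FVA}.

\begin{remark}
The condition on $\Delta$ only removes singular solutions of the second
degree equation, and it cannot be dropped. For $\nu\ne0$ and any constant
$c$, the function $s=\nu\cos(4\sqrt a+c)$ satisfies
$\Delta=2\ddot b-\dot b+4as=0$, hence $G=0$. It does not come from \pf,
since $\Phi=0$ forces $u=\dot b/2$, and then
$E=(2s+2n+1)\dot b/4\not\equiv0$. No such condition occurs in
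Theorem~\ref{thm:coef}.
\end{remark}

\section{Discussion}

The proof rests on the three-term recurrence and the two rules
(\ref{rules}). The following ingredients of the earlier proofs have
disappeared.

\begin{enumerate}
\item The discrete system (\ref{discrete}). Its derivation in \cite{SVA}
sums compatibility relations over the degree and finds the constants of
summation from the first moments. Here $n$ never varies, and the only
constant to be found is the leading coefficient of $W$.

\item The Toda system and the elimination of the neighbouring recurrence
coefficients. The identity $W=a\theta$ is already a closed system for $b_n$
and $a_{n+1}^2$.

\item The search for the substitution (\ref{transf}) and its verification
in a large equation. The substitution is the coefficient of $\ell$ in
$W=a\theta$, and the constant term then gives \pf.

\item Bessel functions, their Wronskians and the $\sigma$-form of the third
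Painlev\'e equation. These give the explicit formulas of \cite{C13,C23},
but Theorem~\ref{thm:FVA} does not depend on them.
\end{enumerate}

Filipuk and Van Assche ask about weights such as $a^k/(k!)^3$. The rules
(\ref{rules}) then hold with $\theta=x^3$, so the divisibility argument is
still available, although the matrix in (\ref{matrix}) contains more
unknown functions. We have not tried to identify the resulting system.

\end{document}
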